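\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{tm}{Theorem}
\newtheorem{pr}{Proposition}

\newcommand{\proj}{\mathbf P}
\newcommand{\oh}{\mathcal O}
\newcommand{\com}{\mathbb C}
\newcommand{\tC}{\widetilde C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}
\title{Degenerate contributions of singular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\pagestyle{plain}
\setcounter{section}{-1}
\section{\bf Introduction}
\subsection{}

Let $X$ be a Calabi-Yau 3-fold: a complex manifold of dimension 3, not
necessarily compact, with a nowhere vanishing holomorphic 3-form. Let
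$C\subset X$ be a reduced, connected, compact curve of arithmetic genus $g$.
Call $C$ {\em isolated} if $[C]$ is an isolated point in the space of compact
1-cycles with connected support. The genus $h$ stable maps $f:F\to X$
satisfying the equality of cycles $f_*[F]=[C]$ then form a compact open substack
of the moduli space of maps. The degree $N_h(X,C)$ of its virtual class is the
contribution of $C$ to the genus $h$ Gromov-Witten invariant. Define numbers
$n_r(X,C)$ by
\begin{equation}\label{def}
\sum_{h\geq0}N_h(X,C)\,t^{2h-2}=
\sum_{r\geq0}n_r(X,C)\,\big(2\sin(t/2)\big)^{2r-2}.
\end{equation}
The main theorem of Pandharipande's paper [P, Theorem 2] states that
(\ref{def}) equals $(2\sin(t/2))^{2g-2}$ if $C$ is nonsingular and
$H^0(C,N_{C/X})=0$. We extend this theorem to reduced curves with arbitrary
singularities.

For nonsingular curves, the formula has been extended to symplectic manifolds
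[Z] and, equivariantly, to all degrees [BP]. An analogue for 5-folds is
conjectured in [GPS]. Contributions of nodal and of contractible rational curves
were computed in [BKL]. The integrality of the $n_r$ is a local form of the
Gopakumar-Vafa conjecture, proven by Ionel and Parker [IP]. By Pardon's theorem
[Pa], the $n_r$ agree with the BPS numbers of stable pairs theory [PT], which are
Euler characteristics weighted by the Behrend function. Maulik and Toda [MT]
express the latter by vanishing cycles for irreducible cycles on local surfaces.
These descriptions leave the Behrend function, or the vanishing cycles, to be
found. We determine the $n_r$ in terms of the curve $C$ alone when the embedding
is general, and we show this value is a lower bound for every embedding.

\subsection{Reduced curves}
A reduced curve whose singularities have embedding dimension at most 3 can be
embedded in $\proj^3$ with arbitrarily large degree on every component. Fix an
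embedding of sufficiently large degree. Let $\Ch_r$ be the closure, in the Chow
variety of $\proj^3$, of the locus of nonsingular connected curves of genus $r$.
Set
$$\epsilon_r(C)=\mult_{[C]}\Ch_r,$$
with value 0 if $[C]\notin\Ch_r$. We will see that $\epsilon_r(C)$ does not
depend upon the embedding. A {\em partial normalization} of $C$ is a reduced
curve $F$ with a finite birational map $F\to C$.

\begin{tm}
Let $C$ be an isolated, reduced, connected curve in a Calabi-Yau 3-fold $X$.
\begin{enumerate}
\item[(i)] The $n_r(X,C)$ are integers, and $n_r(X,C)\geq\epsilon_r(C)$.
\item[(ii)] $n_r(X,C)\neq0$ if and only if $C$ has a connected, smoothable
partial normalization of arithmetic genus $r$.
\item[(iii)] The germ of $X$ along $C$ lies in a family of Calabi-Yau germs
containing $C$, over a ball, whose members $X'$ over a dense open set contain $C$
as an isolated curve and satisfy
\begin{equation}\label{main}
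\sum_{h\geq0}N_h(X',C)\,t^{2h-2}=
\sum_{r=0}^g\epsilon_r(C)\,\big(2\sin(t/2)\big)^{2r-2}.
\end{equation}
\end{enumerate}
Moreover, every reduced connected projective curve of embedding dimension at most
3 is an isolated curve in a quasi-projective Calabi-Yau 3-fold $X'$ satisfying
(\ref{main}).
\end{tm}

We call (\ref{main}) the {\em general contribution} of $C$. For a special $X$,
the exact value of $n_r(X,C)$ is a local intersection number, given in
Proposition \ref{int}.

\subsection{Planar singularities}
Suppose all the singularities of $C$ are planar. Let $(B,0)$ be the base of a
versal deformation of $C$. Let $\Sigma_k\subset B$ be the closure of the locus of
irreducible nodal curves with exactly $k$ nodes. Let $m_i(\Sigma_k)\geq 0$ be the
multiplicity at 0 of the general polar variety of codimension $i$ in $\Sigma_k$
[LT]. In particular, $m_0$ is the multiplicity of $\Sigma_k$. For a singular
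point $p$, let $\Sigma_k(p)$ be the closure of the $k$-nodal locus in the versal
deformation of the germ $(C,p)$, and define
$$P_p(u)=\sum_{k\geq0}u^k\sum_{i\geq0}m_i(\Sigma_k(p)).$$

\begin{tm}
If $C$ has planar singularities, then
$$\epsilon_{g-k}(C)=\sum_{i\geq0}m_i(\Sigma_k).$$
If $C$ is also irreducible, its general contribution is
$$\big(2\sin(t/2)\big)^{2g-2}\prod_{p\in\mathrm{Sing}(C)}
P_p\Big(\big(2\sin(t/2)\big)^{-2}\Big).$$
\end{tm}

\subsection{Hilbert schemes and knots}
Let $C$ be irreducible with planar singularities. The Hilbert schemes of points
of $C$ define integers $e_k(C)$ by
\begin{equation}\label{euler}
\sum_{m\geq0}\chi(C^{[m]})\,q^m=\sum_{k\geq0}e_k(C)\,q^k(1-q)^{2g-2-2k}.
\end{equation}
If the Behrend function of the spaces of stable pairs were a constant sign, one
would obtain $n_{g-k}=\pm e_k$; see [PT], [Sh]. The $e_k$ are determined by the
HOMFLY polynomials of the links of the singularities [OS], [Ma]. It is natural to
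ask when they give the true contribution.

\begin{tm}
For every $k$, $\epsilon_{g-k}(C)\geq e_k(C)$. Equality holds for all $k$ if and
only if all the singularities of $C$ are of type ADE. For an ADE point $p$, the
coefficient of $u^k$ in $P_p(u)$ is the number of sets of $k$ pairwise
nonadjacent vertices of the Dynkin diagram.
\end{tm}

By Theorem 1, if $C$ has any other singularity, the $e_k$ do not give its
contribution in any Calabi-Yau 3-fold in which it is isolated. For points of
multiplicity 4, the first discrepancy has a closed form.

\begin{tm}
Let $C$ be irreducible with one singular point, planar of multiplicity 4 and
Milnor number $\mu$. Take a general local equation and a general local coordinate
$y$. Choose $x$ so the equation is $x^4+a(y)x^2+b(y)x+c(y)$. Then,
$$e_2(C)=\binom{\mu-1}{2},\qquad
\epsilon_{g-2}(C)=\binom{\mu-1}{2}+2(\ord b-1).$$
In particular:
$$\begin{array}{l|cc}
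\text{singularity}&e_2&\epsilon_{g-2}\\ \hline
\text{ordinary quadruple point}&28&32\\
v^4+w^9+vw^7=0&253&265\\
v^4+w^9=0&253&267
\end{array}$$
\end{tm}

The last two singularities have the same link. Hence no knot invariant computes
the general contribution.

In [Sh], $e_k$ is identified with $m_0(\Sigma_k)$. Our results confirm this for
ADE singularities, but give $e_2=28$ and $m_0(\Sigma_2)=30$ for an ordinary
quadruple point. We therefore do not use that identification.

\subsection{Method}
We write $X$ near $C$ as a modification of a 3-fold in which $C$ moves freely.
The idea of cutting and regluing a complex 3-fold transversally to a curve to
gain transversality is Pardon's [Pa], and the inequality $n_r\geq0$ alone is
implicit in his method. The Lagrangian property of Section 1.5 is a familiar one
for 3-folds with an anticanonical divisor [DT].

Two facts from Gromov-Witten theory are used.
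\begin{enumerate}
\item[(A)] Given a holomorphic family of Calabi-Yau 3-folds over a ball $S$, and
an open substack $M$ of the relative moduli space of stable maps which is proper
over $S$, the degree of $[M_s]^{vir}$ does not depend upon $s$. See [BF], and
[Pa] for the analytic setting.
\item[(B)] The theorem of [P] recalled in Section 0.1. It evaluates an integral
over the space of maps to the curve, with integrand determined by the normal
bundle, so it applies in any ambient Calabi-Yau 3-fold.
\end{enumerate}

The results are limited to reduced cycles: multiple covers of singular curves are
not treated. The deformations in Theorem 1(iii) are deformations of a germ and
need not extend to a compact $X$.

\section{\bf Theorem 1}
\subsection{Models}
Let $\nu:\tC\to C$ be the normalization. Fix a sufficiently large integer $e$,
depending only on $C$. A {\em model} of $C$ consists of a complex 3-fold
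$Y\supset C$, a closed nonsingular surface $D\subset Y$ meeting $C$ transversally
at nonsingular points $q_1,\dots,q_n$, and a trivialization $\Omega$ of $K_Y(D)$,
such that
\begin{equation}\label{free}
H^1(\tC,\nu^*T_Y(-E))=0
\end{equation}
for every effective divisor $E$ of degree at most $e$. Then $n=-K_Y\cdot C$, and
$D$ meets every component of $C$ by Riemann-Roch. We need two further
consequences of (\ref{free}).
\begin{enumerate}
\item[(a)] If $f:F\to C$ is a partial normalization and $\xi\subset F$ has length
at most 4, then $H^1(F,I_\xi\otimes f^*T_Y)=0$.
\item[(b)] An element $v\in\Hom(I_{C/Y},\nu_*\oh_{\tC})$ which vanishes at all
the $q_j$ is zero.
\end{enumerate}
For (a), note $I_\xi$ contains $\oh_{\tC}(-E)$ with finite colength, for some $E$
of degree bounded in terms of $C$. For (b), view $v$ as a meromorphic normal
field on $\tC$. Locally it lifts to $\nu^*T_Y$, with poles only over the singular
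points. The pole orders are bounded by the length of $T^1(C,\nu_*\oh_{\tC})$,
which depends only on $C$. Since $v$ vanishes at the poles of $\Omega$,
$$\Omega(v,d\nu,\cdot)\in H^0(\tC,K_{\tC}\otimes\nu^*T_Y^*(E))$$
for a bounded $E$. This group vanishes by (\ref{free}) and Serre duality, so
$v=0$.

Let $\ell\subset D$ be a closed nonsingular curve through all the $q_j$, with
germs $\ell_j$. After shrinking $Y$, the germs may be prescribed arbitrarily. Let
$X(\ell)$ be the blow-up of $Y$ along $\ell$ with the strict transform of $D$
removed. If $D=\{x=0\}$ and $\ell=\{x=y=0\}$ in local coordinates $(x,y,z)$, then
$X(\ell)$ has coordinates $(x,y/x,z)$. So $X(\ell)$ is a Calabi-Yau 3-fold
containing $C$.

\begin{pr}\label{model}
An embedding $C\subset\proj^3$ of sufficiently large degree on each component,
together with a general quartic surface, is a model. If $C$ lies in a Calabi-Yau
3-fold $X$, the germ of $X$ along $C$ is the germ of some $X(\ell)$.
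\end{pr}

\begin{proof}
The first claim holds since $T_{\proj^3}$ is a quotient of $\oh(1)^{4}$.

For the second, fix a divisor $E_0$ of degree $e+g$ on every component of $\tC$.
The vanishing (\ref{free}) for $E_0$ implies it for all $E$ of degree at most
$e$. Given a nonsingular point $q\in C$ and a vector $w\in T_qX$, enlarge the
bundle $\nu^*T_X(-E_0)$ by allowing a simple pole at $q$ in the direction $w$. If
$H^1\neq0$, Serre duality shows that $h^1$ drops for general $(q,w)$ on a
suitable component. Choose finitely many pairs $(q_j,w_j)$, with $w_j$ not
tangent to $C$, which kill $H^1$.

Take coordinates $(x,y,z)$ at $q_j$ with $C=\{y=z=0\}$ and $\partial_y=w_j$ at
$q_j$. After replacing $z$ by an integral from $0$ to $z$ of the coefficient of
the 3-form, we may assume the 3-form is $dx\,dy\,dz$. In a small closed polydisc
$$|x|\leq2\rho,\qquad |y|,|z|\leq\rho,$$
remove the points where $|x|\leq\rho$ or $\max(|y|,|z|)=\rho$. Glue in
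$\{|x|<2\rho\}\times\com^2$, with coordinates $(x,y',z)$, by $y'=xy$. Do this at
each $q_j$. The result is a Hausdorff 3-fold $Y$ containing $C$, and $\nu^*T_Y$
is the enlarged bundle. The 3-form becomes $dx\,dy'\,dz/x$. Take $D=\{x=0\}$ and
$\ell=\{x=y'=0\}$.
\end{proof}

\subsection{Finite maps}
Fix a model. Let $\cZ$ be a neighborhood of $[C]$ in the space of compact
1-cycles of $Y$ [Ba]. We shrink $\cZ$ whenever necessary. The divisor $D$ is
relatively ample on the universal cycle, and every cycle of $\cZ$ meets $D$
transversally in one point near each $q_j$. In particular, these cycles are
reduced. Recording the intersection points gives a holomorphic map
$$\Phi:\cZ\to V=\prod_{j=1}^n(D,q_j).$$
The residue of $\Omega$ is a symplectic form on $D$. We use Darboux coordinates
$(y_j,z_j)$ to identify $V$ with a neighborhood of 0 in $\com^{2n}$.

Let $\cU_r$ be the closure, with reduced structure, of the locus of nonsingular
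curves in the algebraic stack of reduced connected projective curves of
arithmetic genus $r$. Its dimension is $3r-3$. Let $H_r$ be the moduli space of
pairs $(F,f)$, where $F\in\cU_r$ and $f:F\to Y$ is a finite map with
$f_*[F]\in\cZ$. It is representable over $\cU_r$ by [Po]. Since $f$ is birational
onto its image, there are no automorphisms, and $H_r$ is a complex space. Let
$P_r\subset H_r$ be the closed subspace on which $f$ factors through $C$. The
points of $P_r$ are the connected smoothable partial normalizations of $C$ of
genus $r$. The space $P_r$ does not depend upon the model.

\begin{pr}\label{maps}
For $\cZ$ sufficiently small:
\begin{enumerate}
\item[(i)] The maps $H_r\to\cZ$ are separated and proper. Only finitely many
$H_r$ are nonempty, and the union of their images is the set $\cZ'$ of connected
cycles.
\item[(ii)] $H_r$ is smooth over $\cU_r$, reduced, and of pure dimension $n$. The
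embeddings of nonsingular curves form a dense Zariski open subset.
\item[(iii)] $P_r=\Phi^{-1}(0)$ as subspaces of $H_r$.
\end{enumerate}
\end{pr}

\begin{proof}
Embed the universal cycle in $\cZ\times\proj^N$ by a multiple of $D$. The reduced
curves with a finite map to $\proj^N$, of given degree and genus, form a proper
stack [AK]. The reduction of $H_r$ is the closed subspace of the product of $\cZ$
with this stack on which $F\in\cU_r$ and $f_*[F]$ is the given cycle. Hence
$H_r\to\cZ$ is separated and proper. The genus is bounded in terms of the degree.
A connected cycle is the image of its seminormalization, which is connected. The
seminormalization is smoothable, since its singularities are unions of coordinate
axes. This proves (i).

The vanishing (a) is an open condition and holds on $P_r$. By properness, we may
assume it holds on $H_r$. So $H_r\to\cU_r$ is smooth of relative dimension
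$n+3(1-r)$. For fixed nonsingular $F$, (a) shows that restriction of maps to any
subscheme of length 2 is a submersion. The maps which are constant on a given
such subscheme therefore have codimension 3. The subschemes form a 2-dimensional
family, so the general map is an embedding. This proves (ii).

Certainly $P_r\subset\Phi^{-1}(0)$. Conversely, let $f$ be a family in
$\Phi^{-1}(0)$ over an Artinian local ring, with closed fiber $(F,f_0)\in P_r$.
Suppose $f$ factors through $C$ modulo an ideal $J$ of length 1. By flatness,
$f^*$ defines a homomorphism $I_{C/Y}\to J\otimes f_{0*}\oh_F$. It vanishes at
the $q_j$, because $\Phi=0$. By (b), it is zero. By induction on the length, $f$
factors through $C$. So the two subspaces agree near $P_r$, and (iii) follows
after shrinking $\cZ$.
\end{proof}

By (i) and (iii), $\Phi$ is a finite map of germs on $\cZ'$. By (ii),
$H_r\to\cZ'$ is generically injective. Thus
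$$L_r=\Phi_*[H_r]$$
is the germ at $0\in V$ of an effective cycle of dimension $n$. It is nonzero
exactly when $P_r$ is nonempty.

\subsection{The intersection formula}
Let $W=\prod_j\ell_j\subset V$. It is nonsingular of dimension $n$.

\begin{pr}\label{int}
The curve $C$ is isolated in $X(\ell)$ if and only if the germ $W$ meets the
$L_r$ only at $0$. In that case,
$$n_r(X(\ell),C)=(L_r\cdot W)_0.$$
\end{pr}

\begin{proof}
Choose the coordinates so that $\ell_j=\{y_j=0\}$. For $s$ in a small ball
$S\subset\com^n$, let $X_s$ be the Calabi-Yau 3-fold obtained from the curves
$\{y_j=s_j\}$. Let $\sigma:\cZ\to S$ be the composition of $\Phi$ with
$(y_1,\dots,y_n)$.

Near $q_j$, a cycle $Z\in\cZ$ is a graph $(y(x),z(x))$. Its strict transform is
the graph $((y(x)-s_j)/x,\,z(x))$. So $Z$ lifts to a compact cycle of $X_s$
exactly when $\sigma(Z)=s$, and the lift varies continuously. Conversely, a cycle
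of $X_s$ near $C$ projects to a cycle of $\cZ$. The connected cycles of $X_s$
near $C$ are therefore the points of $\cZ'\cap\sigma^{-1}(s)$. The first claim
follows.

Assume $C$ is isolated. After shrinking, $\sigma:\cZ'\to S$ is finite. The space
of genus $h$ stable maps to the $X_s$ with cycle in $\cZ'$ is proper over $\cZ'$
by the compactness theorem for stable maps, and hence over $S$. By (A), $N_h$ may
be computed on a general $X_s$.

The points of $H_r$ which are not embeddings of nonsingular curves form an
analytic set of dimension less than $n$. Choose $s$ outside the images of these
sets, and outside the critical values of $\sigma$ on their complements. Then
every cycle $Z$ of $\cZ'\cap\sigma^{-1}(s)$ is a nonsingular curve, and the
number of genus $r$ is $(L_r\cdot W)_0$. The local description of the lift gives
$$H^0(Z,N_{Z/X_s})=\ker\big(d\sigma:H^0(Z,N_{Z/Y})\to\com^n\big)=0.$$
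By (B), each $Z$ of genus $r$ contributes $(2\sin(t/2))^{2r-2}$ to (\ref{def}).
\end{proof}

\subsection{Multiplicities}
We use Segre classes of compact subspaces, with values in homology. They push
forward under proper generically finite maps [Fu, Proposition 4.2]. Also, suppose
$M'\to M$ is smooth with relative tangent bundle $T$, and $P\subset M'$ maps
isomorphically to a closed subspace of $M$. There is an exact sequence of cones
$0\to T\to C_PM'\to C_PM\to0$, and so
\begin{equation}\label{segre}
s(P,M)=c(T)\cap s(P,M')
\end{equation}
by [Fu, Example 4.1.6].

\begin{pr}\label{mult}
For every model, $\mult_0L_r=\int s(P_r,H_r)=\epsilon_r(C)$.
\end{pr}

\begin{proof}
The first equality follows from Proposition \ref{maps}(iii).

We show next that $s(P_r,H_r)$ does not depend upon the model. Given two models
$Y^1,Y^2$, embed $P_r$ diagonally in $H^{12}=H_r^1\times_{\cU_r}H_r^2$. Both
projections are smooth. Let $\pi$ be the universal curve and $f$ the universal
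map over $P_r$, and let $E^i=\pi_*f^*T_{Y^i}$. By (\ref{segre}),
\begin{align*}
s(P_r,H_r^1)&=c(E^2)\cap s(P_r,H^{12}),\\
s(P_r,H_r^2)&=c(E^1)\cap s(P_r,H^{12}).
\end{align*}
Let $\cQ$ be the bundle on $P_r$ with fiber $H^0(C,f_*\oh_F/\oh_C)$. Trivialize
$T_{Y^i}$ near the singular points of $C$. Since $H^1(C,T_{Y^i})=0$, we obtain an
exact sequence
\begin{equation}\label{three}
0\to H^0(C,T_{Y^i})\otimes\oh\to E^i\to\cQ^{\oplus3}\to0.
\end{equation}
Hence $c(E^1)=c(E^2)$, and the two Segre classes agree.

Finally, let $Y=\proj^3$. By Proposition \ref{maps}, $H_r\to\Ch_r$ is proper and
birational over a neighborhood of $[C]$. It remains to see that the
scheme-theoretic fiber over $[C]$ is $P_r$. For a family $f:\mathcal F\to\proj^3$
over an Artinian base, the Chow form defines a relative divisor on the
Grassmannian of lines. Near a general point of any component of $C$, the map $f$
is an embedding of a smooth relative curve. Near a general line through that
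point, the divisor is the locus of lines meeting this curve. The divisor in turn
determines the curve there, as the transverse intersection of the cones over it
from two general points. So the divisor is generically constant if and only if
$f$ generically factors through $C$. Neither the divisor nor $\mathcal F$ has
embedded components. Thus the Chow point is constant if and only if $f$ factors
through $C$.
\end{proof}

By the standard bound for intersection multiplicities [Fu, Section 12.4],
\begin{equation}\label{bound}
(L_r\cdot W)_0\geq\mult_0L_r,
\end{equation}
with equality exactly when $T_0W$ contains no nonzero vector of the tangent cone
of $L_r$. Propositions \ref{model}, \ref{int}, and \ref{mult} now prove parts (i)
and (ii) of Theorem 1.

\subsection{General position}
The space $T_0W$ is a sum of lines, one in each plane $T_{q_j}D$, so it is far
from a general linear subspace. The 3-form will show it is general enough. Let
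$L$ be the union of the supports of the $L_r$, and let $K$ be the tangent cone of
$L$ at 0.

\begin{pr}\label{general}
For $(T_{q_j}\ell_j)$ in a dense open subset of $(\proj^1)^n$, we have
$K\cap T_0W=\{0\}$.
\end{pr}

\begin{proof}
Let $Z\in\cZ'$ be nonsingular, and let $v,v'\in H^0(Z,N_{Z/Y})$. Then
$\Omega(v,v',\cdot)$ is a meromorphic 1-form on $Z$ with simple poles along
$Z\cap D$. The sum of its residues is the symplectic pairing of $d\Phi(v)$ and
$d\Phi(v')$. By the residue theorem, $L$ is isotropic.

Every subvariety of $K$ is then isotropic at its general point. Indeed, $K$ is
the fiber over $\tau=0$ of the closure of the family of isotropic varieties
$\tau^{-1}L$. By [Hi], this family has a stratification, compatible with the
given subvariety, which satisfies Thom's condition for the function $\tau$. So
the general tangent space of the subvariety lies in a limit of isotropic spaces.

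For a nonempty subset $J\subset\{1,\dots,n\}$, let $K_J$ be the set of vectors of
$K$ whose component in $T_{q_j}D$ is nonzero exactly for $j\in J$. It is
isotropic in a symplectic space of dimension $2|J|$, so $\dim K_J\leq|J|$. Since
$K_J$ is invariant under scaling, its image in $(\proj^1)^J$ has dimension at
most $|J|-1$. It suffices to choose the lines outside the closures of these
images, for all $J$.
\end{proof}

For such $\ell$, the curve $C$ is isolated in $X(\ell)$ and (\ref{bound}) is an
equality. Apply this to the model of Proposition \ref{model} and the curves
$\{x=0,\ y'=\alpha_jz\}$, with $\alpha$ near $0\in\com^n$. We obtain part (iii)
of Theorem 1. For the last assertion, take $Y=\proj^3$, and let $\ell$ be a
nonsingular algebraic curve on the quartic which passes through the $q_j$ with
general tangent directions. The proof of Theorem 1 is complete.

\section{\bf Theorem 2}
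\subsection{The Nash blow-up}
Let $C$ have planar singularities, and let $k=g-r$. Mark enough nonsingular
points of $C$ to remove all automorphisms. Let $\pi:\cC\to B$ be the universal
deformation of the marked curve. The base $B$ is smooth over the product of the
versal bases of the singularities. Polar multiplicities are unchanged by taking a
product with a nonsingular germ, so we may use this $B$.

Let $R\to\Sigma_k$ be the Nash blow-up, with tautological sequence
$$0\to\cT\to T_B\to\cN\to0.$$
Let $R_0\subset R$ be the scheme-theoretic fiber over 0. We use the formulas of
L\^e and Teissier [LT] for the polar multiplicities and the local Euler
obstruction:
\begin{equation}\label{polar}
m_i(\Sigma_k)=\int c_i(\cT^*)\cap s(R_0,R),\qquad
\Eu_{\Sigma_k}(0)=\sum_i(-1)^im_i(\Sigma_k).
\end{equation}

Let $\Gamma\subset\cC$ be the relative singular scheme. After a choice of local
equations, the Kodaira-Spencer map is a surjection $T_B\to\pi_*\oh_\Gamma$. At a
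$k$-nodal curve, $\cN$ is the quotient given by evaluation at the nodes. Since
$R$ is reduced and $\cN$ is locally free, the map $T_B\to\cN$ factors through
$\pi_*\oh_\Gamma$ on all of $R$, and the kernel is an ideal. Thus
$\cN=\pi_*\oh_\Delta$ for a subscheme $\Delta\subset\cC_R$ which is finite and
flat of length $k$ over $R$.

Let $\cA=\mathcal Hom(I_\Delta,\oh_{\cC_R})$. The fibers of $\pi$ are Gorenstein,
so $\cA$ is flat over $R$ and commutes with base change. Duality gives
\begin{equation}\label{dual}
\cQ=\pi_*(\cA/\oh)\cong\cN^*.
\end{equation}
At a $k$-nodal curve, $\cA$ is the structure sheaf of the normalization. Locally,
choose a function $u$ vanishing on $\Delta$ which is not a zero divisor on the
fibers. Then $\cA\cdot\cA\subset u^{-2}\oh$, and $u^{-2}\oh/\cA$ is finite and
flat over $R$. The inclusion $\cA\cdot\cA\subset\cA$ holds on a dense set, and
therefore everywhere. So $\cA$ defines a flat family of curves $F_\rho\in\cU_r$,
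$\rho\in R$, which are partial normalizations of the fibers $\cC_\rho$. The same
argument shows that two flat families of partial normalizations over a reduced
base agree if they agree on a dense open set.

\subsection{Local projections}
Take $Y=\proj^3$, with degree so large that $H^1$ of $T_Y|_C$ still vanishes
after twisting down by the markings. Fix a germ of surface transverse to $C$ at
each marking. At each singular point, fix coordinates $(x_1,x_2,x_3)$ with
$C\subset\{x_3=0\}$.

Let $G$ be the space of pairs $(\rho,f)$, with $\rho\in R$ and
$f:F_\rho\to\proj^3$, such that
\begin{enumerate}
\item[(i)] $f$ sends the markings to the chosen surfaces,
\item[(ii)] $f^*x_1$ and $f^*x_2$ lie in $\oh_{\cC_\rho}$ near each singular
point.
\end{enumerate}
The maps $F_\rho\to C\subset\proj^3$ embed $R_0$ in $G$, and we consider only the
germ of $G$ along $R_0$.

The space of all maps $F_\rho\to\proj^3$ is smooth over $R$. In it, $G$ is the
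zero locus of a section of the sum of $\cQ^{\oplus2}$ and a trivial bundle. By
the assumed vanishing, the derivative of this section along the fibers is
surjective. So $G\to R$ is smooth. By (\ref{three}), its relative tangent bundle
has Chern class $c(\cQ)^{3}/c(\cQ)^{2}=c(\cQ)$ on $R_0$. Equations (\ref{segre})
and (\ref{dual}) give
\begin{equation}\label{cot}
s(R_0,G)=c(\cN^*)^{-1}\cap s(R_0,R)=c(\cT^*)\cap s(R_0,R).
\end{equation}

\begin{pr}\label{bir}
The forgetful map $G\to H_r$ is proper and birational near $P_r$. The
scheme-theoretic preimage of $P_r$ is $R_0$.
\end{pr}

\begin{proof}
Given $(F,f)\in H_r$, form a curve $\overline F$ by replacing the part of $F$
near each singular point of $C$ by its image in the $(x_1,x_2)$-plane. The
equation of the image is a norm, and is holomorphic in $(F,f)$. So the
$\overline F$ form a flat family, marked by the chosen surfaces. The fiber at
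each point of $P_r$ is the marked curve $C$. We obtain a classifying map
$H_r\to B$.

For general $(F,f)$, the curve $\overline F$ is nodal. Indeed, $F$ is
nonsingular, and by (a), ramification of the projection at a given point,
tangency at two given points, and coincidence of three given points have
codimensions 2, 3, and 4. Each exceeds the number of points. As $\overline F$ has
arithmetic genus $g$ and normalization $F$, it has $k$ nodes.

Let $G'\subset H_r\times R$ be the closure of the graph of the resulting
meromorphic map. It is proper and birational over $H_r$. On $G'$, the families
$F$ and $F_\rho$ agree generically, hence everywhere, which gives a map
$G'\to G$. Conversely, for $(\rho,f)\in G$, the functions $f^*x_1,f^*x_2$ embed
$\cC_\rho$ locally in the plane, so $\overline F_\rho=\cC_\rho$. Since $G$ is
smooth over $R$, it is reduced, and its points over $k$-nodal curves are dense.
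So the map $G\to H_r\times R$ lands in $G'$. These two maps are inverse.

Suppose a family $(\rho,f)$ over an Artinian base $T$ factors through $C$. Then
$f^*x_3=0$, and by (ii), $f$ descends to a map of marked curves
$\cC_T\to C\times T$. This map is the identity on the closed fiber, so it is an
isomorphism. By universality, $T\to B$ is constant and $f$ is the tautological
map. Hence $T$ maps to $R_0$. The converse is clear.
\end{proof}

Propositions \ref{mult} and \ref{bir}, with (\ref{polar}) and (\ref{cot}), yield
$$\epsilon_{g-k}(C)=\int c(\cT^*)\cap s(R_0,R)=\sum_im_i(\Sigma_k).$$
If $C$ is irreducible, then up to a nonsingular factor $\Sigma_k$ is the union of
the products $\prod_p\Sigma_{k_p}(p)$ with $\sum k_p=k$. These have no common
components. The Nash blow-up, the class $c(\cT^*)$, and the Segre class are all
multiplicative under products. Theorem 2 follows.

\section{\bf Theorem 3}
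\subsection{Euler obstructions}
Let $C$ be irreducible with planar singularities. The next argument follows the
method of Migliorini and Shende [MS].

\begin{pr}\label{eu}
$e_k(C)=\Eu_{\Sigma_k}(0)$.
\end{pr}

\begin{proof}
The relative Hilbert scheme $\cC^{[m]}$ is nonsingular and proper over $B$. At
every point over $b\in B$, the image of its tangent space in $T_bB$ contains the
subspace defined by the conductor, of codimension $\delta(\cC_b)$; see [FGS],
[MS]. We recall why. Locally, the ideal $I$ of a finite subscheme of a plane
curve is presented by a square matrix whose determinant is the equation of the
curve. By the Hilbert-Burch theorem, deformations of the pair are obtained by
varying the entries freely. The first order variations of the determinant form
the ideal of submaximal minors, which is $I\cdot I^{-1}$ on the curve. This
contains the conductor, since $I$ is isomorphic to a module lying between the
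local ring and its normalization.

The characteristic cycle of the function $b\mapsto\chi(\cC_b^{[m]})$ consists of
covectors which annihilate the image of some tangent space of $\cC^{[m]}$ [KS].
So if the conormal variety of an irreducible $\Sigma\subset B$ occurs in it, then
$\operatorname{codim}\Sigma\leq\delta(\cC_b)$ for general $b\in\Sigma$. The locus
$\{\delta\geq j\}$ equals $\Sigma_j$ and has pure codimension $j$ [DH]. Hence
$\Sigma$ is a component of some $\Sigma_j$.

By (\ref{euler}), the function $b\mapsto e_k(\cC_b)$ is therefore a linear
combination of the Euler obstructions of the components of the $\Sigma_j$. By
induction on codimension, such a combination is determined by its values at nodal
curves. For a curve with $j$ nodes, (\ref{euler}) equals
$$(1-q)^{2g-2}\Big(1+\frac{q}{(1-q)^2}\Big)^j,$$
so $e_k=\binom jk$. At such a point $\Sigma_k$ has $\binom jk$ nonsingular
branches, so $\Eu_{\Sigma_k}$ has the same value.
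\end{proof}

Theorem 2 and (\ref{polar}) now give
\begin{equation}\label{odd}
\epsilon_{g-k}(C)-e_k(C)=2\sum_{i\ \mathrm{odd}}m_i(\Sigma_k)\geq0.
\end{equation}

\subsection{Limits of tangent spaces}
If $R_0$ is finite, then $m_i=0$ for $i>0$ by (\ref{polar}). If $R_0$ contains a
curve, that curve meets every Schubert divisor. The first polar variety then
passes through 0, and $m_1>0$. Hence (\ref{odd}) vanishes exactly when $R_0$ is
finite.

A point of $R_0$ is determined by $\Delta$, and hence by the partial
normalization $F_\rho$. Distinct overrings of a local ring of $C$ are
nonisomorphic as modules, since each is its own ring of endomorphisms. An ADE
singularity has only finitely many torsion free modules of rank 1 [GK]. So $R_0$
is finite for all $k$ if $C$ has only ADE singularities. Shende computed the
$e_k$ of the ADE singularities directly from their Hilbert schemes, and found the
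numbers of $k$-element sets of pairwise nonadjacent vertices of the Dynkin
diagrams [Sh]. This gives the stated formula for $P_p$.

Now let $\phi(x,y)=0$ be a singularity of $C$ which is not ADE. Then either
$\phi\in(x,y)^4$, or $\phi\in(x^2,y)^3$ in suitable coordinates. Let $k=2$ in the
first case and $k=3$ in the second. For any $c\in\com$, put $y_c=y-cx^{k-1}$. In
both cases $\phi\in(x^k,y_c)^2$, so
$$\phi=\alpha\,y_c^2+\beta\,y_cx^k+\gamma\,x^{2k}.$$
Replace $x^k$ in this expression by a nearby polynomial $p(x)$ with distinct
roots, and add small general constants to $\alpha$ and $\gamma$. The new curve
has nodes at the $k$ points $p(x)=y_c=0$. By versality, any other singularities
can be smoothed while these nodes are kept. In the limit, we find a point of
$R_0$ at which $\Delta$ has ideal $(x^k,y_c)$. These ideals are distinct, so
$R_0$ is infinite. The proof of Theorem 3 is complete.

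\section{\bf Theorem 4}
Here $\chi(C)=2-2g+\mu$, and the length 2 subschemes supported at the singular
point form a $\proj^1$. Equation (\ref{euler}) becomes
$$\sum_ke_k\Big(\frac q{(1-q)^2}\Big)^k=(1-q)^{1-\mu}(1+q+2q^2+\cdots).$$
So $e_1=\mu$ and $e_2=\binom{\mu-1}2$. For $k=2$, the fiber $R_0$ lies in this
$\proj^1$. Hence $m_i=0$ for $i\geq2$, and
\begin{equation}\label{two}
m_0=e_2+m_1,\qquad\epsilon_{g-2}=e_2+2m_1.
\end{equation}
We must show $m_1=\ord b-1$.

As versal base, take the perturbations of the local equation by all polynomials
of some large degree. A general flag $\Pi\subset\Pi'$ of subspaces of dimensions
2 and 3 has the form
$$\Pi=\langle U,Uy\rangle,\qquad\Pi'=\langle U,Uy,Ux\rangle,$$
where $U$ is a unit and $x,y$ are local coordinates. Let $\phi$ be the local
equation divided by $U$. The first polar variety of $\Sigma_2$ is the closure of
the set of binodal curves at which $\Pi\to\cN$ is not an isomorphism. These are
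the curves whose nodes have the same $y$-coordinate. By Teissier's transversality
theorem [T], [LT], the multiplicity of this polar variety is its intersection
number with $\Pi'$.

Let $\psi$ be a general small perturbation of $\phi$. Then $m_1$ is the number of
curves $\psi+c_0+c_1x+c_2y=0$ having two nodes $(x_1,y)$ and $(x_2,y)$ near the
origin. Such a pair of points is singular on one of these curves exactly when it
is a critical point of
$$\delta\psi=\frac{\psi(x_1,y)-\psi(x_2,y)}{x_1-x_2}.$$
Regard $\delta\psi$ as a function of $\sigma_1=x_1+x_2$, $\sigma_2=x_1x_2$, and
$y$. The functions $\delta(x^2)$, $\delta(x^3)$, $\delta(xy)$ are coordinates. So
for general $\psi$, the critical points are nondegenerate and have $x_1\neq x_2$.
By Bertini's theorem, the corresponding curves have two nodes and no other
singularities. Hence $m_1$ is the Milnor number of $\delta\phi$.

A change of coordinates $x\mapsto x'(x,y)$ alters $\delta\phi$ by a unit and a
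change of coordinates, and so preserves its Milnor number. Since $\phi(x,0)$ has
order 4, the versal unfolding of $x^4$ allows us to assume
$\phi=x^4+a(y)x^2+b(y)x+c(y)$. Then
$$\delta\phi=\sigma_1\big(\sigma_1^2-2\sigma_2+a(y)\big)+b(y).$$
The first term is a product of two coordinates. The Milnor number is thus
$\ord b-1$, which proves the formula.

For an ordinary quadruple point, $\mu=9$ and $\ord b\geq3$. If $\ord b>3$, the
quartic part of $\phi$ is a square modulo $y^4$. It then factors into two
quadrics whose pencil contains $y^2$. This happens for only finitely many
directions $y$. So $\ord b=3$, and (\ref{two}) gives $m_0=30$ and
$\epsilon_{g-2}=32$.

For $v^4+w^9+\lambda vw^7$, the link is the $(4,9)$ torus knot and $\mu=24$, for
every $\lambda$. Take $x=v$, and write $w=y+\kappa x+\cdots$, with $\kappa\neq0$
since $y$ is general. Give $x$ and $y$ the weights 9 and 4. Up to a constant
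factor, the part of $\phi$ even in $x$ has leading term $x^4+y^9$. The odd part
has leading term $\lambda xy^7$ if $\lambda\neq0$, and $9\kappa xy^8$ if
$\lambda=0$; the unit $U$ contributes to it only in higher weight. The normal
form is reached by removing multiples of $x^3$ in order of increasing weight.
Below the weight of the leading odd term, the substitutions used are odd in $x$,
so that term is the leading term of $b(y)x$. Therefore $\ord b=7$ if
$\lambda\neq0$ and $\ord b=8$ if $\lambda=0$. The values of $\epsilon_{g-2}$ are
$253+12$ and $253+14$. The proof of Theorem 4 is complete.

\end{document}
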